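\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,tikz}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\build}{\textsc{Build}}

\title{Inefficiency of potential minimizers\\ in undirected network design games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the network design game with fair cost sharing of Anshelevich et al.~(2004) and show that, on undirected graphs with $k$ players, the worst-case inefficiency of a Nash equilibrium of minimum potential is $\Theta(\log\log k)$.
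In particular, the price of stability for arbitrary terminal pairs is $O(\log\log k)$, where the best bound so far was $O((\log\log k)^2)$.
For the upper bound, we use that a potential minimizer cannot be improved by rerouting its players through a light spanner.
The lower bound improves on the previous $\Omega(\sqrt{\log\log k})$ and holds even if all players have the same target.
\end{abstract}

\section{Introduction}

We consider the network design game introduced by Anshelevich et al.~\cite{anshelevich} in 2004.
It is played by $k$ players on a connected, undirected graph $G=(V,E)$ with edge costs $c_e>0$.\footnote{Parallel edges are allowed. Edges of cost zero can be contracted without affecting our results.}
Player $i$ selects a path $P_i$ from her source $s_i$ to her target $t_i$.
In the resulting \emph{profile} $P=(P_1,\dots,P_k)$, the \emph{load} $n_e$ of an edge $e$ is the number of paths containing it, and each of its users pays $c_e/n_e$.
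A profile is a \emph{Nash equilibrium} if no player can pay less by changing only her own path.
The game is a \emph{multicast game} if all players have the same target, and a \emph{broadcast game} if, in addition, every other vertex is a source.

The cost $c(P)$ of a profile is the total cost of the edges in use.
Its minimum $\opt$ is the cost of a cheapest Steiner forest for the terminal pairs.
The \emph{price of stability} is the ratio between the cost of a cheapest equilibrium and $\opt$.
Equilibria exist because, when one player changes her path, her payment changes by the same amount as Rosenthal's \emph{potential}~\cite{rosenthal}
\[
\Phi(P)=\sum_{e\in E}c_e\,H(n_e),\qquad\text{where } H(n)=1+\tfrac12+\dots+\tfrac1n \text{ and } H(0)=0 .
\]
Hence, every \emph{potential minimizer}, i.e., every global minimum of $\Phi$, is an equilibrium.
The ratio between the cost of a cheapest potential minimizer and $\opt$ is the \emph{potential-optimal price of stability}.
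For a most expensive one, it is the \emph{potential-optimal price of anarchy}~\cite{asadpour,kawase}.

Anshelevich et al.~observed that potential minimizers cost at most $H(k)\cdot\opt$.
On directed graphs, this is tight for all three ratios.
The undirected case was left open, and none of the three ratios has since been determined asymptotically.
We settle two of them by answering the following question:
\emph{How expensive can a potential minimizer be on an undirected graph?}

Our main tool is light spanners.
A spanning subgraph of a weighted graph is a \emph{spanner of stretch $\alpha$} if it preserves all distances up to a factor of $\alpha$.
Its \emph{lightness} is its weight divided by that of a minimum spanning tree.
We follow an idea that Balig\'acs, Disser, Heinrich, and Schweitzer~\cite{baligacs} used for online graph exploration.
They show that the edges charged by an exploration algorithm, together with a minimum spanning tree, form a graph that cannot be improved by passing to a spanner.
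The mere existence of light spanners then bounds the cost of the algorithm.
We argue in the same way about the union of a potential minimizer and an optimal forest.
Two new difficulties arise: the forest need not reach the vertices visited by the players, and stretching the paths increases the loads, which in turn increases the potential.

\paragraph*{Our results}
We begin with an upper bound for arbitrary terminal pairs.

\begin{theorem}\label{thm:upper}
In every undirected network design game with $k$ players, every potential minimizer has cost $O(\log\log k)\cdot\opt$.
In particular, the price of stability is $O(\log\log k)$.
\end{theorem}

The closest earlier work is the recent preprint~\cite{rerouting}.
It bounds the price of stability by $O((\log\log k)^2)$, which was the first sublogarithmic bound for arbitrary terminal pairs, and by $O(\log\log k)$ for multicast games.
Theorem~\ref{thm:upper} removes the gap between these two cases.
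Our proof does not rely on~\cite{rerouting}.

Next, we show that no analysis of potential minimizers can do better.

\begin{theorem}\label{thm:multicast}
For every sufficiently large $k$, there is an undirected multicast game with $k$ players in which every potential minimizer has cost $\Omega(\log\log k)\cdot\opt$.
\end{theorem}

\begin{corollary}
The worst-case potential-optimal prices of anarchy and of stability are $\Theta(\log\log k)$, both for general undirected games and for undirected multicast games.
\end{corollary}

The best previous lower bound was $\Omega(\sqrt{\log\log k})$, shown by Kawase and Makino~\cite{kawase} for broadcast games.
For this smaller class, we come within a factor of $O(\log\log\log k)$ of the upper bound.

\begin{theorem}\label{thm:broadcast}
For every sufficiently large $k$, there is an undirected broadcast game with $k$ players in which every potential minimizer has cost $\Omega(\log\log k/\log\log\log k)\cdot\opt$.
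\end{theorem}

Our lower bounds concern potential minimizers only.
We do not decide whether the price of stability itself is constant.

\paragraph*{Related work}
Before~\cite{rerouting}, the bound $H(k)$ for general undirected games had been lowered to $(1-\Theta(1/k^4))H(k)$ by Disser, Feldmann, Klimm, and Mihal\'ak~\cite{disser}, and to $H(k/2)+o(1)$ by Mamageishvili, Mihal\'ak, and Montemezzani~\cite{mamageishvili}.
Both papers analyze potential minimizers.
Comparisons with profiles in which many players are rerouted at once appear in~\cite{bove,mamageishvili,rerouting}.
The best lower bound on the price of stability is $348/155$~\cite{bcfm}.

For multicast games, Li~\cite{li} proved a bound of $O(\log k/\log\log k)$.
For broadcast games, the price of stability was bounded by $O(\log\log k)$~\cite{fiat}, then by $O(\log\log\log k)$~\cite{lee}, and finally by a constant~\cite{bfm}.
The constant bound extends to multicast games on quasi-bipartite graphs~\cite{freeman}.
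These four results construct equilibria that need not minimize the potential.
Potential minimizers are also of interest in their own right, since logit dynamics selects them as the noise vanishes~\cite{asadpour,blume}.
Kawase and Makino~\cite{kawase} bounded their inefficiency in broadcast games by $O(\sqrt{\log k})$.

The spanners that we use are due to Chechik and Wulff-Nilsen~\cite{chechik}.
In buy-at-bulk network design, Mansour and Peleg~\cite{mansour} already routed demands through a light spanner, paying for fixed costs with its lightness and for linear costs with its stretch.
We use this accounting in Lemma~\ref{lem:reroute}.
The recursive halving in our lower bounds is modeled on the lower bound of Imase and Waxman~\cite{imase} for online Steiner trees.

\section{The price of stability on undirected graphs}

This section proves Theorem~\ref{thm:upper}.
We fix a game, a potential minimizer $P$ with loads $n_e$, and a Steiner forest $F$ of cost $\opt$.
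The plan is to choose a threshold $K$, abandon all edges of load below~$K$, and reconnect the players through a spanner.
Since this cannot decrease the potential, the abandoned edges must have had little potential.

\subsection{The potential}

For all integers $a,b\geq1$, we have $\ln a\leq H(a)\leq1+\ln a$, and both $H(a+b)$ and $H(ab)$ are at most $H(a)+H(b)$.
Moreover, $H(a)/a$ is non-increasing.
For integers $h,y\geq0$ and $M\geq1$, splitting a sum into blocks of $M$ terms gives
\begin{equation}\label{eq:blocks}
H(h+y)-H(h)\leq\Bigl(1+\frac yM\Bigr)\bigl(H(h+M)-H(h)\bigr).
\end{equation}
Since a walk contains a path between its ends, we may compare $P$ with collections of walks.

\begin{observation}\label{obs:walks}
Suppose that every player $i$ is given a walk from $s_i$ to $t_i$, and that each edge $e$ is traversed at most $m_e$ times in total.
Then $\Phi(P)\leq\sum_e c_eH(m_e)$.
\end{observation}

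\subsection{Key properties of potential minimizers}

The first property is standard.

\begin{lemma}\label{lem:consistent}
If $P_i$ and $P_j$ both contain the vertices $a$ and $b$, then their subpaths between $a$ and $b$ coincide.
\end{lemma}

\begin{proof}
Suppose that the subpaths differ.
We obtain one collection of walks by letting $i$ use the subpath of $j$, and another by letting $j$ use the subpath of $i$.
An edge $e$ on exactly one of the subpaths is traversed $n_e+1$ times in one collection and $n_e-1$ times in the other.
All other edges keep their load.
As $H(n_e+1)+H(n_e-1)<2H(n_e)$, one of the collections contradicts Observation~\ref{obs:walks}.
\end{proof}

Next, we decide which parts of the paths to reroute.
Given an integer $K\geq1$, we define capacities
\[
x_e=1\quad\text{for }e\in F,\qquad x_e=\min\{1,n_e/K\}\quad\text{for }e\notin F.
\]
Two vertices are \emph{linked} if every cut separating them has capacity at least $1$.
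This is an equivalence relation, and we call its equivalence classes simply \emph{classes}.
We will only reroute subpaths with linked ends, because these ends can be connected cheaply.
The following lemma shows that we can do so while moving at most $K$ units of load from each edge to the spanner, however large its load is.

\begin{lemma}\label{lem:segments}
There is a set $X$ of players, and a partition of each path $P_i$ with $i\notin X$ into \emph{kept edges} and subpaths called \emph{segments}, such that
\begin{enumerate}[a)]
\item each component of $(V,F)$ contains the terminals of fewer than $K$ players of $X$,
\item every kept edge has load at least $K$,
\item the two ends of every segment are linked,
\item every edge $e$ lies on at most $\min\{n_e,K\}$ segments, counted over all players,
\item at most $2k^2$ vertices are ends of segments.
\end{enumerate}
\end{lemma}

\begin{proof}
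A cut of capacity less than $1$ contains neither an edge of $F$ nor an edge of load at least~$K$.
Hence, the ends of any such edge are linked, and any such cut is crossed by fewer than $K$ of the paths $P_i$.

Take a Gomory--Hu tree~\cite{gomory} for the capacities $x$.
This is a weighted tree on $V$ with two properties: the weight of a tree edge is the capacity of the cut obtained by deleting it, and the minimum cut between two vertices equals the least weight on their tree path.
The classes are therefore the components that remain after deleting all tree edges of weight less than $1$.
Contracting the classes yields a tree, which we root arbitrarily.
For a class $A$, let $U_A$ be the union of $A$ and all its descendants.
The edges leaving $U_A$ have total capacity less than $1$, so
\begin{equation}\label{eq:thin}
\text{fewer than $K$ paths $P_i$ have vertices both inside and outside of $U_A$.}
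\end{equation}

Each component of $(V,F)$ lies within one class.
Let $A_i$ be the class containing $s_i$ and $t_i$, and let $X$ be the set of players $i$ whose path leaves $U_{A_i}$.
Then a) follows from~\eqref{eq:thin}.
For $i\notin X$, we keep an edge of $P_i$ if it has load at least $K$ and its ends lie in $A_i$.
The segments of $P_i$ are the maximal subpaths formed by its other edges.
Their ends lie in $A_i$, so b) and c) hold.

Part d) is clear if $n_e<K$.
Otherwise, both ends of $e$ lie in one class $B$.
Suppose that $e$ lies on a segment of $P_i$.
Then $B\neq A_i$, because $e$ is not kept, and $B\subseteq U_{A_i}$, because $i\notin X$.
Thus, $B$ is a proper descendant of $A_i$, and $P_i$ visits $U_B$ although $s_i\notin U_B$.
By~\eqref{eq:thin}, this happens for fewer than $K$ players.

For e), consider an end of a segment of $P_i$ other than $s_i$ and $t_i$.
At this vertex, a kept edge of $P_i$ meets an edge that is not kept.
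The latter has load below $K$, since otherwise both of its ends would lie in $A_i$.
Hence, some other path $P_j$ contains exactly one of the two edges.
By Lemma~\ref{lem:consistent}, the common edges of $P_i$ and $P_j$ form a subpath, so each $j$ accounts for at most two such vertices.
The segments of $P_i$ thus have at most $2+2(k-1)=2k$ ends.
\end{proof}

\subsection{Rerouting through spanners}

We need two results from the literature.
The first bounds the integrality gap of the cut relaxation for Steiner forests.

\begin{theorem}[Agrawal, Klein, and Ravi~\cite{akr}; Goemans and Williamson~\cite{gw}]\label{thm:forest}
Consider a graph with weights $w_e\geq0$, capacities $x_e\geq0$, and a set of vertex pairs.
If every cut separating one of the pairs has capacity at least $1$, then some forest of weight at most $2\sum_ew_ex_e$ connects each pair.
\end{theorem}

\begin{theorem}[Chechik and Wulff-Nilsen~\cite{chechik}]\label{thm:spanner}
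There is an integer $\beta\geq1$ such that every connected graph with $n\geq2$ vertices and positive edge weights has a spanner of stretch $3\lceil\log_2n\rceil$ and lightness at most $\beta$.
\end{theorem}

This is the case $r=\lceil\log_2 n\rceil$ and $\varepsilon=1/2$ of their spanners of stretch $(2r-1)(1+\varepsilon)$ and lightness $O_\varepsilon(n^{1/r})$.
For the rest of this section, let
\[
\gamma=4\beta+1\qquad\text{and}\qquad\alpha=\max\bigl\{12\gamma,\ 3\lceil\log_2(2k^2)\rceil\bigr\}.
\]
Thus, $\gamma$ is an absolute constant and $\alpha=O(\log k)$.
We build the spanner with respect to weights that measure the potential needed to add $\alpha K$ players to an edge.

\begin{lemma}\label{lem:reroute}
Let $K\geq1$ be an integer and $M=\alpha K$.
Let $h_e=n_e$ if $n_e\geq K$ and $h_e=0$ otherwise, and set
\[
w_e=c_e\bigl(H(h_e+M)-H(h_e)\bigr),\qquad\Lambda=\sum_{e\in E}w_e\min\{1,n_e/K\}.
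\]
Then
\[
\sum_{e\colon n_e<K}c_eH(n_e)\leq\gamma\bigl(H(M)\cdot\opt+\Lambda\bigr).
\]
\end{lemma}

\begin{proof}
Take $X$ and the segments from Lemma~\ref{lem:segments}.
By part~c) and Theorem~\ref{thm:forest}, there is a forest $F'$ that connects the two ends of every segment and satisfies
\[
w(F')\leq2\sum_ew_ex_e\leq2\bigl(w(F)+\Lambda\bigr)\leq2\bigl(H(M)\cdot\opt+\Lambda\bigr).
\]
The last step uses $w_e\leq c_eH(M)$.

For each component $T$ of $F'$ containing ends of segments, form the complete graph on these ends, weighted by their $w$-distances in $G$.
Shortcutting a tour around $T$ shows that this graph has a spanning tree of weight at most $2w(T)$.
By part~e) and Theorem~\ref{thm:spanner}, it has a spanner of stretch $\alpha$ and weight at most $2\beta w(T)$.
Replace each edge of each of these spanners by a $w$-shortest path in $G$, and let $D$ be the set of all edges on these paths.
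Then
\begin{equation}\label{eq:light}
w(D)\leq4\beta\bigl(H(M)\cdot\opt+\Lambda\bigr).
\end{equation}

Replace every segment $Q$ by a path in $D$ with the same ends and weight at most $\alpha w(Q)$.
Let $y_e$ be the number of replacement paths containing $e$.
By part~d),
\begin{equation}\label{eq:stretch}
\sum_ew_ey_e\leq\alpha\sum_Qw(Q)\leq\alpha\sum_ew_e\min\{n_e,K\}=M\Lambda.
\end{equation}
Finally, send the players of $X$ along their paths in $F$.
By parts a) and~b), an edge $e$ is now traversed at most $h_e+y_e$ times, plus at most $K$ times if $e\in F$.
We have $y_e=0$ outside of $D$, so Observation~\ref{obs:walks} and~\eqref{eq:blocks} give
\begin{align*}
\Phi(P)&\leq H(K)\cdot\opt+\sum_ec_eH(h_e+y_e)\\
&\leq H(M)\cdot\opt+\sum_ec_eH(h_e)+\sum_{e\in D}w_e\Bigl(1+\frac{y_e}M\Bigr).
\end{align*}
By~\eqref{eq:light} and~\eqref{eq:stretch}, this is at most $\sum_ec_eH(h_e)+\gamma(H(M)\cdot\opt+\Lambda)$.
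Subtracting $\sum_ec_eH(h_e)$ proves the claim.
\end{proof}

\subsection{From potential to cost}

The term $\Lambda$ is mainly caused by edges whose load is close to $K$.
We now choose $K$ such that these edges carry little potential.
For an integer $j\geq1$, let
\[
\varphi_j=\sum_{e\colon n_e<\alpha^j}c_eH(n_e).
\]

\begin{lemma}\label{lem:growth}
For every $j\geq1$, we have $\varphi_j\leq C\,j\,H(\alpha)\cdot\opt$, where $C=576\gamma^2$.
\end{lemma}

\begin{proof}
Let $R$ be the maximum of $\varphi_j/j$ over all $j\geq96\gamma$.
It exists because $\varphi_j\leq\Phi(P)$.
As $\varphi_j$ is non-decreasing, we have $\varphi_j\leq96\gamma jR$ for all $j\geq1$.
It therefore suffices to show $R\leq6\gamma H(\alpha)\cdot\opt$.

Fix $j\geq96\gamma$ with $\varphi_j=jR$.
Then
\begin{equation}\label{eq:increments}
\varphi_{j+i}-\varphi_j\leq iR\qquad\text{for all }i\geq1.
\end{equation}
Let $L=\alpha^j$ and apply Lemma~\ref{lem:reroute} with $K=\alpha L$.
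Since $M=\alpha^2L\leq L^3$, we have $H(M)\leq3H(L)\leq3jH(\alpha)$.
In particular, $w_e\leq3c_eH(L)$ for every edge $e$.

An edge with $n_e<L$ contributes to $\Lambda$ at most
\[
3c_eH(L)\cdot\frac{n_e}{\alpha L}\leq\frac3\alpha\,c_eH(n_e).
\]
Every other edge satisfies $\alpha^{j+i-1}\leq n_e<\alpha^{j+i}$ for some $i\geq1$.
If $i\leq2$, we use $w_e\leq3c_eH(n_e)$.
If $i\geq3$, then $h_e=n_e$, and hence $w_e\leq c_eM/n_e\leq\alpha^{3-i}c_e\leq2^{3-i}c_e$.
In both cases, the edge contributes at most $12\cdot2^{-i}c_eH(n_e)$.
With~\eqref{eq:increments}, $\alpha\geq12\gamma$, and $j\geq96\gamma$, we obtain
\[
\Lambda\leq\frac3\alpha\,jR+12\sum_{i\geq1}2^{-i}\,iR=\frac3\alpha\,jR+24R\leq\frac{jR}{2\gamma}.
\]
Lemma~\ref{lem:reroute} now yields $jR=\varphi_j\leq\varphi_{j+1}\leq3\gamma jH(\alpha)\cdot\opt+jR/2$, and the bound on $R$ follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
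The edges with $1\leq n_e<\alpha$ cost at most $\varphi_1\leq C\,H(\alpha)\cdot\opt$ in total, and $H(\alpha)=O(\log\log k)$.
Every other edge in use satisfies $\alpha^{2^r}\leq n_e<\alpha^{2^{r+1}}$ for an integer $r$ with $0\leq r\leq\log_2\log_2k$.
For fixed $r$, these edges have $H(n_e)\geq2^r\ln\alpha$.
By Lemma~\ref{lem:growth}, their total cost is at most
\[
\frac{\varphi_{2^{r+1}}}{2^r\ln\alpha}\leq\frac{2C\,H(\alpha)}{\ln\alpha}\cdot\opt\leq4C\cdot\opt.
\]
Summing over $r$ completes the proof.
\end{proof}

\section{Lower bounds for potential minimizers}

We turn to Theorems~\ref{thm:multicast} and~\ref{thm:broadcast}.
All players will have the same target $\rho$, and they will come in groups of rapidly decreasing size.
A potential minimizer then behaves like a greedy online algorithm: it connects each group to the larger ones as cheaply as possible and disregards the smaller ones.
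We first make this precise.

\subsection{Nested games}

A \emph{region} is a set $\Gamma\subseteq V\setminus\{\rho\}$ with a distinguished vertex, its \emph{center}.
Its \emph{ports} are the vertices outside of $\Gamma$ with a neighbor in $\Gamma$.
An \emph{exit} is a path from the center to a port whose other vertices all lie in $\Gamma$.
Each region has a distinguished exit $S_\Gamma$, called its \emph{stem}.

\begin{definition}\label{def:nested}
A multicast game is \emph{nested} if it comes with a rooted tree of regions such that
\begin{enumerate}[a)]
\item the top region is $V\setminus\{\rho\}$,
\item the children of a region $\Gamma$ are disjoint subsets of $\Gamma$ that avoid $S_\Gamma$, and each of their ports is a port of $\Gamma$ or a vertex of $S_\Gamma$,
\item the stems of any region and its ancestors have total cost at most $2$,
\item the sources are exactly the centers of the regions.
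\end{enumerate}
\end{definition}

For a given region, we write $N$ for the number of players whose source is its center, and $N^-$ for the number of other players whose source lies in the region.
We write $N^+$ for the number of players at the center of its parent, with $N^+=\infty$ for the top region.

\begin{lemma}\label{lem:nested}
Suppose that, for every region $\Gamma$ of a nested game, there is an $\ell>0$ such that all exits other than the stem cost at least $\ell$ and
\begin{equation}\label{eq:margin}
\bigl(\ell-c(S_\Gamma)\bigr)H(N)-\ell\,H(N^-)>2N/N^+ .
\end{equation}
Then every potential minimizer uses all edges of all stems.
\end{lemma}

\begin{proof}
Inequality~\eqref{eq:margin} implies $N>N^-$, so the groups become smaller as we descend the tree.
Fix a potential minimizer.
By Lemma~\ref{lem:consistent}, all players at the center of a region $\Gamma$ use the same path.
We show, from the top down, that this path begins with $S_\Gamma$ and continues on stems of proper ancestors of $\Gamma$.

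By Definition~\ref{def:nested}, every port of $\Gamma$ is $\rho$ or lies on the stem of a proper ancestor.
In the latter case, by induction and Lemma~\ref{lem:consistent}, any player who reaches the port continues along the path of that ancestor's players.
This continuation avoids $\Gamma$ and costs at most $2$, and each of its edges carries at least $N^+$ players with sources outside of $\Gamma$.
In particular, no player enters $\Gamma$ from the outside.
An edge with an end in $\Gamma$ thus has at most $N^-$ users besides the $N$ players at the center.

Suppose that these $N$ players take an exit other than the stem.
Removing them from the game lowers the potential by at least $\ell(H(N)-H(N^-))$.
Inserting them again, along $S_\Gamma$ and the continuation from its last vertex, raises it by at most $c(S_\Gamma)H(N)+2N/N^+$.
By~\eqref{eq:margin}, the potential has decreased, a contradiction.
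\end{proof}

We can add further players on new leaves attached to $\rho$.
Likewise, if sources are required to be distinct, we can move all but one player of each center to new leaves attached to that center.
We give the new edges total cost at most $1$.
This adds the same constant to the cost and to the potential of every profile.
It therefore suffices to construct games with \emph{at most} $k$ players, who may share their sources.

\subsection{Broadcast games}

We first apply Lemma~\ref{lem:nested} in a simple setting where each stem is a single edge.

\begin{proof}[Proof of Theorem~\ref{thm:broadcast}]
Let $m\geq2$.
The vertices are the multiples of $2^{-m}$ in $[0,1]$, and consecutive vertices are joined by a \emph{base edge} of cost $3\cdot2^{-m}$.
For $j=1,\dots,m$, every odd multiple $u$ of $2^{-j}$ is the center of a region of \emph{level} $j$, which consists of the vertices strictly between $u-2^{-j}$ and $u+2^{-j}$.
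Its stem is an additional edge from $u$ to $u-2^{-j}$ of cost $(1+j/m)2^{-j}$.
We place $2^{\tau_j}$ players at $u$, where $\tau_j=(12m)^{m+2-j}$.
Identifying $0$ and $1$ to form $\rho$ gives a nested broadcast game.

In a region of level $j$, an exit other than the stem covers a distance of at least $2^{-j}$ in $[0,1]$.
It uses only base edges and stems of level greater than $j$, so it costs at least $\ell=(1+(j+1)/m)2^{-j}$.
We have $N^-\leq2^m\cdot2^{\tau_{j+1}}\leq2^{2\tau_{j+1}}$.
The left-hand side of~\eqref{eq:margin} is therefore at least
\[
2^{-j}\Bigl(\frac{H(N)}m-3H(N^-)\Bigr)\geq2^{-j}\bigl(12\tau_{j+1}\ln2-3-6\tau_{j+1}\ln2\bigr)\geq2^{-m}.
\]
Since $N^+\geq N^2$, the right-hand side is at most $2/N<2^{-m}$.

By Lemma~\ref{lem:nested}, every potential minimizer contains the $2^{j-1}$ stems of each level $j$, and so costs at least $m/2$.
The base edges show that $\opt\leq3$.
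There are at most $2^{m+\tau_1}$ players, so we can choose $m=\Omega(\log\log k/\log\log\log k)$.
\end{proof}

\subsection{A tight bound for multicast games}

Above, a stem is cheaper than the other exits only by a factor of $1-\Theta(1/m)$.
This forces $\log N$ to shrink by a factor of order $m$ per level, which accounts for the loss of $\log\log\log k$.
To avoid it, we attach stems to inner vertices of earlier stems.
The advantage of a stem will then be a factor of $1-2^{-r}$, where $r$ depends on the region.
The parameter $r$ grows by one in one child and is reset to $3$ in the other, so it is constant on average.

Every vertex will have a \emph{position} in $[0,1]$, and the cost of an edge is the distance between the positions of its ends.
Given two vertices $x$ and $y$, \emph{relative positions} are obtained by the affine change of coordinates that puts $x$ at $0$ and $y$ at $1$.
Algorithm~\ref{alg:build} receives such vertices $x$ and $y$, a vertex $z$ at relative position $2^{-r}$, where $r\geq3$ is an integer, and an integer \emph{budget} $b\geq0$ (see Figure~\ref{fig:build}).

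\begin{algorithm}[ht]
\caption{$\build(x,y,z,r,b)$}\label{alg:build}
\eIf{$b<r+2$}{
add the \emph{base edge} $xy$\;
}{
create vertices $p$, $u$, $q$ at relative positions $\frac7{16}$, $\frac12$, $\frac12+2^{-r-2}$\;
add the edges $uq$, $qp$, $pz$\;
$\build(u,x,p,3,b-r-2)$\;
$\build(u,y,q,r+1,b-r-2)$\;
}
\end{algorithm}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.85,v/.style={circle,draw,fill=white,inner sep=0,minimum size=14pt}]
\fill[black!10] (0,0)--(6,0)--(5.25,2)--cycle;
\fill[black!10] (6,0)--(12,0)--(6.6,1.1)--cycle;
\node[v] (x) at (0,0) {$x$};
\node[v] (y) at (12,0) {$y$};
\node[v] (u) at (6,0) {$u$};
\node[v] (q) at (6.6,1.1) {$q$};
\node[v] (p) at (5.25,2) {$p$};
\node[v] (z) at (1.5,2.8) {$z$};
\draw[very thick,blue] (u)--(q);
\draw[very thick,blue] (q)--(p);
\draw[very thick,blue] (p)--(z);
\node at (4,0.5) {\small parameter $3$};
\node at (8.3,0.3) {\small parameter $r+1$};
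\end{tikzpicture}
\caption{One call of $\build$, with the two recursive calls shaded. The stem (blue) first heads towards $y$ and then turns back, so that it offers an attachment point to both halves.}\label{fig:build}
\end{figure}

Relative to the two recursive calls, $p$ and $q$ have positions $2^{-3}$ and $2^{-r-1}$, as required.
For an integer $m\geq7$, we start with vertices $x,y,z$ at positions $0,1,\frac18$ and run $\build(x,y,z,3,m)$.
Afterwards, we identify these three vertices to form $\rho$, keeping all edge costs.

A call with $b\geq r+2$ defines a region, which consists of all vertices created during the call and its recursion.
Its ports are among $x,y,z$, its center is $u$, and its stem is the path $u,q,p,z$.
We place $N=2^{m2^b}$ players at $u$.
The \emph{width} $\sigma$ of a call is the distance between the positions of $x$ and~$y$.
The stem costs
\begin{equation}\label{eq:stem}
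\sigma\Bigl(2^{-r-2}+\bigl(\tfrac1{16}+2^{-r-2}\bigr)+\bigl(\tfrac7{16}-2^{-r}\bigr)\Bigr)=(1-2^{-r})\,\frac\sigma2 .
\end{equation}
In each step of the recursion, the width is halved and the budget drops by at least $5$.
Hence, the game is nested, it has at most $2^m$ regions, and each region satisfies $\sigma/2\geq2^{-m}$.

\begin{lemma}\label{lem:exits}
In a region of width $\sigma$, every exit other than the stem costs at least $\sigma/2$.
\end{lemma}

\begin{proof}
We argue in the graph before the identification.
A path costs at least the distance between the positions of its ends, which settles the exits that end in $x$ or $y$.
An exit to $z$ ends with the edge $pz$, which costs at least $5\sigma/16$.

Suppose that such an exit begins with $uq$.
It cannot continue into the region of the second recursive call, because it could leave that region only through $u$, $q$, or $y$.
It thus continues with $qp$ and is the stem.

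Any other exit to $z$ begins by entering a child region.
It must leave this region along the edge $p'z'$, where primes refer to the call that defines the child.
Relative to that call, $u$ has position $0$, the vertex $p'$ has position $7/16$, and $z'$ has position at most $1/8$.
This part of the exit therefore costs at least $(\frac7{16}+\frac5{16})\frac\sigma2=\frac38\sigma$.
Together with the edge $pz$, this exceeds $\sigma/2$.
\end{proof}

It remains to check that the budget lasts for many levels on average.

\begin{lemma}\label{lem:total}
The stems created during a call of width $\sigma$ with parameters $r$ and $b$ have total cost at least $\sigma(b-2r)/16$.
\end{lemma}

\begin{proof}
We use induction on $b$.
If $b<r+2$, the bound is negative.
Otherwise, the first stem costs at least $7\sigma/16$ by~\eqref{eq:stem}.
With $b'=b-r-2$, the total cost is at least
\[
\frac{7\sigma}{16}+\frac\sigma2\cdot\frac{b'-6}{16}+\frac\sigma2\cdot\frac{b'-2(r+1)}{16}=\frac{\sigma(b-2r+1)}{16}.\qedhere
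\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:multicast}]
Consider a region of width $\sigma$ with parameters $r$ and $b$, and let $b'=b-r-2\geq0$.
By Lemma~\ref{lem:exits}, we may take $\ell=\sigma/2$ in Lemma~\ref{lem:nested}.
All proper descendants of the region have budget at most $b'$, so $N^-\leq2^m\cdot2^{m2^{b'}}\leq2^{m2^{b'+1}}$.
By~\eqref{eq:stem}, the left-hand side of~\eqref{eq:margin} equals
\[
\frac\sigma2\bigl(2^{-r}H(N)-H(N^-)\bigr)\geq\frac\sigma2\bigl(m2^{b'+2}\ln2-1-m2^{b'+1}\ln2\bigr)\geq\frac\sigma2\geq2^{-m}.
\]
Since $N^+\geq N^2$ and $b\geq5$, the right-hand side is at most $2/N<2^{-m}$.

Thus, every potential minimizer contains all stems.
These are edge-disjoint and cost at least $(m-6)/16$ in total by Lemma~\ref{lem:total}.
On the other hand, the base edges of any call form a path from $x$ to $y$ of cost $\sigma$ through all centers created during that call.
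Hence, $\opt\leq1$.
There are at most $2^{m+m2^m}$ players, so we can choose $m=\Omega(\log\log k)$.
\end{proof}

\section{Open problems}

The main remaining question is whether undirected network design games have a constant price of stability.
By Theorem~\ref{thm:multicast}, a bound of $o(\log\log k)$ has to come from equilibria that do not minimize the potential, even for multicast games.
Our upper bound uses minimality only against the exchanges in Lemma~\ref{lem:consistent} and the reroutings in Lemma~\ref{lem:reroute}.
It may therefore be possible to combine it with the improvement sequences developed for broadcast games~\cite{bfm}.

For potential minimizers in broadcast games, a factor of $\log\log\log k$ separates Theorems~\ref{thm:upper} and~\ref{thm:broadcast}.
Our tight construction depends on vertices that the optimum does not have to connect, and we do not know whether $\Omega(\log\log k)$ can be reached without them.

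\end{document}
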